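# On the critical mass and undamped oscillations in the nonlinear model of the localized vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract**

A relativistic particle coupled to a nonlinear Klein–Gordon field through a Lorentz-contracted well is considered in one, two and three dimensions. The exact critical mass below which the global energy minimum has nonzero velocity is characterized, and a necessary and sufficient condition for it to be positive is found. Contrary to earlier conclusions, no motion takes place at such a minimum. A motion with continuous velocity and energy within $\varepsilon$ of it lasts at most $C\sqrt\varepsilon$. Undamped oscillations nevertheless exist just above the minimum. For a smooth well, every axially symmetric state near the minimum at which the force and the effective mass do not both vanish generates an oscillation for all time, with velocity reversals that are forced by the equations and do not accumulate. For any well, including the rectangular one, confined oscillations exist at almost every energy between the minimum and the rest energy.

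---

A defect in a Klein–Gordon medium can bind a localized field. If the defect is carried by a particle, the field acts back on its motion. For a rigid particle coupled to a linear field, radiation damps small oscillations about uniform motion under a nonresonance condition [1]. Salimov [2,3] proposed a model in which the defect contracts and deepens as the particle moves. Starting from a numerically found monotone soliton, he showed that a sufficiently light particle at rest is not at a local energy minimum. He concluded that the particle and the field oscillate in the state of least energy, and based the localized vacuum hypothesis on this picture. The argument was extended to two and three dimensions as a model of spin [4,5].

Energy minima at nonzero velocity are also the subject of the theory of classical time crystals of Shapere and Wilczek [6,7]. For one degree of freedom they noted the conflict between a preferred position and a preferred nonzero speed, and described "brick-wall" solutions whose velocity reverses abruptly. Recent work treats other kinetic energies [8] and a rotating ring with a critical mass [9]. We take the idea of reversals from [6]. The new difficulty is that the field can drain energy from the oscillation, so that infinitely many reversals might occur in a finite time.

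Below we solve the global minimization problem without numerical input (statement A) and show that the minimum carries no motion (statement B). We then construct undamped oscillations of the full particle–field system (statements C and D).

Let $x=(x_1,x')\in\mathbb R^d$, $d=1,2,3$. The particle has mass $m>0$, position $z$, velocity $v$ and Lorentz factor $\gamma=(1-|v|^2)^{-1/2}$. The energy is

$$H=m\gamma+\int\Big(\frac{u_t^2}{2}+\frac{|\nabla u|^2}{2}+V(u)\Big)dx+\int qW(u)\,dx,\tag{1}$$

$$V(u)=\frac{u^2}{2}+\frac{u^4}{2},\qquad W(u)=2\cos^2\frac u2=1+\cos u.$$

For a velocity along the $x_1$ axis the well is

$$q=q_\gamma(x-z),\qquad q_\gamma(x)=\gamma\rho(\gamma x_1,x'),\tag{2}$$

and for other directions it is rotated accordingly. The profile $\rho\ge0$ is bounded, radial and nonincreasing, and its support is the ball $|x|\le l$. The rectangular well of [3,4] has $\rho=U_0$ in this ball. As in [3], there is no retardation. We write $g=\int\rho\,dx$, and $\|\cdot\|$ for the $L^2$ norm.

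By a *motion* we mean a field $u\in C(H^1)\cap C^1(L^2)$ together with a Lipschitz path $z(t)$ with $|v|<1$ almost everywhere. The field equation is

$$u_{tt}-\Delta u+u+2u^3=q\sin u.\tag{3}$$

Let the particle move along the $x_1$ axis, and let $z$ denote its coordinate on that axis. Conservation of $H$ gives the particle equation

$$M\dot\gamma=F\dot z,\qquad \dot z=\pm w(\gamma),\qquad w(\gamma)=\sqrt{1-\gamma^{-2}},\tag{4}$$

where the effective mass and the force are

$$M=\frac{\partial H}{\partial\gamma}=m+\frac1\gamma\int q\,(x_1-z)\sin u\;\partial_1u\,dx,\qquad F=-\frac{\partial H}{\partial z}=\int q\sin u\;\partial_1u\,dx.\tag{5}$$

Both are continuous in $z$, $\gamma$ and $u\in H^1$. For $d=1$, equation (4) is the particle equation of [3]. For $d>1$ we use (4) only for fields symmetric about the axis, which exert no transverse force or torque.

A *solution* is a motion along the axis that satisfies (3), has continuous $\gamma$, and satisfies (4) classically outside a locally finite set of times. At those times $v$ may change to $-v$. Solutions conserve $H$.

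We begin with the stationary field. Put

$$J_\gamma(u)=\int\Big(\frac{|\nabla u|^2}{2}+V(u)+q_\gamma W(u)\Big)dx,\qquad f(\gamma)=\min_{H^1}J_\gamma,\qquad h(\gamma)=m\gamma+f(\gamma).$$

The minimum exists because $J_\gamma$ is coercive and weakly lower semicontinuous. Replacing $u$ by $\min(|u|,\pi)$ does not increase $J_\gamma$. Neither does a further truncation slightly below $\pi$, since $V+q_\gamma W$ is increasing there. So there is a minimizer $\varphi=\varphi_\gamma$ with $0\le\varphi<\pi$, and

$$-\Delta\varphi+\varphi+2\varphi^3=q_\gamma\sin\varphi.\tag{6}$$

Solutions of (6) in $H^1$ are continuous. By the strong maximum principle, either $\varphi\equiv0$ or $\varphi>0$ everywhere.

We next use convexity in $u^2$, a device from [10]; see also [11]. Let $\hat W(a)=1+\cos\sqrt a$ for $0\le a\le\pi^2$, and $\hat W(a)=0$ for larger $a$. Its derivative is nondecreasing, so for every real $u$

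$$W(u)\ge\hat W(u^2)\ge W(\varphi)-\frac{\sin\varphi}{2\varphi}(u^2-\varphi^2),$$

where $\sin 0/0=1$. With $L=-\Delta+1+2\varphi^2-q_\gamma\sin\varphi/\varphi$ we have $L\varphi=0$, and therefore

$$J_\gamma(u)-J_\gamma(\varphi)\ge\tfrac12\langle u,Lu\rangle+\tfrac12\|u^2-\varphi^2\|^2.$$

The operator $L$ is nonnegative. If $\varphi>0$, then $\langle u,Lu\rangle=\int\varphi^2|\nabla(u/\varphi)|^2dx$ for test functions $u$. If $\varphi\equiv0$, then $L$ is the second variation at a minimum. Thus

$$J_\gamma(u)\ge f(\gamma)+\tfrac12\|u^2-\varphi_\gamma^2\|^2,\tag{7}$$

and $\pm\varphi_\gamma$ are the only minimizers.

Steiner symmetrization in $x_j$ preserves $\int V(\varphi)$, does not increase $\int|\nabla\varphi|^2$, and does not decrease $\int q_\gamma(1-\cos\varphi)$ [12]. By uniqueness, $\varphi_\gamma$ is even in each $x_j$ and nonincreasing in $|x_j|$. This proves the properties of the soliton that were taken from numerics in [3,4].

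We shall also need the following compactness property, which holds along a subsequence:

$$\gamma_k\to\gamma,\quad J_{\gamma_k}(u_k)-f(\gamma_k)\to0\quad\Longrightarrow\quad u_k\to\pm\varphi_\gamma\ \text{ in }H^1.\tag{8}$$

Indeed, $|J_{\gamma_k}-J_\gamma|\le2\|q_{\gamma_k}-q_\gamma\|_{L^1}\to0$, so $u_k$ is a minimizing sequence for $J_\gamma$. Its weak limit is a minimizer. The interaction term converges and the other terms are lower semicontinuous, so each of them converges. Hence the $H^1$ norms converge, which gives (8).

In particular, $\varphi_\gamma$ depends continuously on $\gamma$. The difference $f(\gamma')-f(\gamma)$ lies between the values of $J_{\gamma'}-J_\gamma$ at $\varphi_{\gamma'}$ and at $\varphi_\gamma$. Hence $f\in C^1[1,\infty)$ and

$$f'(\gamma)=\frac1\gamma\int q_\gamma\,x_1\sin\varphi_\gamma\;\partial_1\varphi_\gamma\,dx\le0.\tag{9}$$

Let $E_0=h(1)$ be the least energy of a particle at rest, let $E_*=\min h$, and put

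$$m_c=\sup_{\gamma>1}\frac{f(1)-f(\gamma)}{\gamma-1}.\tag{10}$$

**A.** *The minimum of $H$ is $E_*$. Up to translations and rotations, the minimizers are the states with $u=\pm\varphi_\gamma$, $u_t=0$ and velocity $\pm w(\gamma)$ along $x_1$, where $h(\gamma)=E_*$. They all have $v=0$ if $m>m_c$, and they all have $v\ne0$ if $m<m_c$. The mass $m_c$ is finite, and it is positive if and only if*

$$\int(|\nabla\psi|^2+\psi^2)\,dx<\int\rho(x)\,\psi(0,x')^2\,dx\quad\text{for some }\psi\in C_c^\infty.\tag{11}$$

*For $d=1$ this condition is $g>2$, that is, $U_0l>1$ for the rectangular well. Moreover, for $d=1$,*

$$m_c\le\pi^2(1+\pi^2)\,l,\tag{12}$$

*and the rectangular well approaches equality as $U_0\to\infty$. If $d=1$ and $g>2$, the minimizing velocity satisfies*

$$1-v^2\sim\frac m\kappa\quad(m\to0),\qquad\kappa=\sin^2b\int_{-l}^{l}\xi\rho(\xi)\int_0^\xi\rho(\xi')\,d\xi'\,d\xi,\tag{13}$$

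*where $b\in(0,\pi)$ is the unique root of $2b\sqrt{1+b^2}=g\sin b$. For the rectangular well, $\kappa=\frac23U_0^2l^3\sin^2b$.*

To prove this, let $\Phi$ denote $\varphi_\gamma$ centered at $z$ with its axis along $v$. By (7),

$$H\ge h(\gamma)+\tfrac12\|u_t\|^2+\tfrac12\|u^2-\Phi^2\|^2.\tag{14}$$

The function $h$ is continuous and tends to infinity, so the minimizers are as stated. The two cases $m>m_c$ and $m<m_c$ follow from (10). The supremum is finite because $f$ is $C^1$ and $0\le f\le J_\gamma(0)=2g$.

If $\varphi_\gamma\equiv0$ for all $\gamma$, then $f\equiv2g$ and $m_c=0$. Suppose instead that $\varphi_\gamma\not\equiv0$, and let $\gamma'>\gamma$. The identity

$$\int q_\gamma W(u)\,dx=\int\rho(x)\,W\big(u(x_1/\gamma,x')\big)dx$$

and the monotonicity of $\varphi_\gamma$ give $J_{\gamma'}(\varphi_\gamma)\le f(\gamma)$. This is the mechanism found in [3,4]. If $f(\gamma')=f(\gamma)$, then $\varphi_\gamma$ solves (6) for both wells, so $q_\gamma=q_{\gamma'}$, which is false. Thus $f(\gamma')<f(\gamma)$ and $m_c>0$.

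If (11) holds, then $\int q_\gamma\psi^2>\|\psi\|_{H^1}^2$ for large $\gamma$. A small multiple of $\psi$ then has $J_\gamma<2g$, so $\varphi_\gamma\not\equiv0$. If (11) fails, the opposite inequality extends to $H^1$ by the trace theorem, and (6) gives

$$\|\varphi\|_{H^1}^2+2\int\varphi^4\le\int q_\gamma\varphi^2\le\int\rho(x)\varphi(0,x')^2dx\le\|\varphi\|_{H^1}^2.$$

Hence $\varphi_\gamma\equiv0$ for every $\gamma$. For $d=1$, the sharp inequality $2\psi(0)^2\le\|\psi\|_{H^1}^2$ turns (11) into $g>2$.

Now let $d=1$. Outside the well $\varphi'^2/2=V(\varphi)$. Substituting (6) in (9) and integrating by parts, we get

$$-f'(\gamma)=\frac1\gamma\int_{-l/\gamma}^{l/\gamma}\Big(V(\varphi)-\frac{\varphi'^2}{2}\Big)dx\le\frac{2lV(\pi)}{\gamma^2},$$

which gives (12).

To see that (12) is sharp, note that the least energy of a field equal to $\pi$ in the well is $2lV(\pi)/\gamma+2\int_0^\pi\sqrt{2V}\,du$. This bounds $f(\gamma)$ from above. As $U_0\to\infty$, every weak limit of $\varphi_\gamma$ equals $\pi$ in the well, so $f(\gamma)$ tends to this bound. Hence $\liminf m_c\ge2lV(\pi)/\gamma$ for every $\gamma>1$.

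Finally, integrating (6) gives

$$-\varphi'(\xi/\gamma)=\int_0^\xi\rho(\xi')\sin\varphi(\xi'/\gamma)\,d\xi'+O(1/\gamma),\qquad|\xi|\le l.\tag{15}$$

Thus $\varphi=\varphi(0)+O(1/\gamma)$ in the well. At its right edge $-\varphi'=\varphi\sqrt{1+\varphi^2}$. Every limit point $b$ of $\varphi_\gamma(0)$ as $\gamma\to\infty$ therefore solves $2b\sqrt{1+b^2}=g\sin b$. The root $b=0$ would give $f\to2g$, whereas $\lim f<2g$. The positive root is unique because $\sin b/b$ decreases.

Now (9) and (15) give $-\gamma^2f'(\gamma)\to\kappa$. Since $f$ does not attain its infimum, the minimizers of $h$ tend to infinity as $m\to0$. They satisfy $m=-f'(\gamma)$, which gives (13) and completes the proof of A.

The test $\partial^2H/\partial v^2<0$ used in [3] is the condition $m<-f'(1)$. It can miss the effect entirely. For a one-dimensional rectangular well with $U_0\le1<U_0l$ we have $\varphi_1\equiv0$ and $f'(1)=0$, although $m_c>0$.

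We turn to the dynamics and assume from now on that $m<m_c$. Positive constants $c$, $C$, $\varepsilon_0$ depend only on $d$, $\rho$ and $m$. For $\varepsilon_0<E_0-E_*$, the set $K=\{\gamma:h(\gamma)\le E_*+\varepsilon_0\}$ is a compact subset of $(1,\infty)$, and $\varphi_\gamma>0$ for $\gamma\in K$. By (14), a state with $H\le E_*+\varepsilon$, $\varepsilon\le\varepsilon_0$, satisfies

$$\gamma\in K,\qquad|v|\ge v_0>0,\qquad\|u_t\|^2+\|u^2-\Phi^2\|^2\le2\varepsilon.\tag{16}$$

The next statement uses no equation of motion and no symmetry.

**B.** *If $\varepsilon_0$ is small enough, every motion with $H\le E_*+\varepsilon$ almost everywhere on $[0,T]$, where $0\le\varepsilon\le\varepsilon_0$, satisfies*

$$|z(t)-z(t')|\le C\sqrt\varepsilon\,(1+|t-t'|).\tag{17}$$

*No motion has energy $E_*$ on a time interval of positive length. If $v$ is continuous, then $T\le C\sqrt\varepsilon$.*

Take $\psi(x)=xe^{-|x|^2}$ and $G(\zeta)=\int\psi(x+\zeta)\varphi_\gamma^2\,dx$. By parity, $G(0)=0$ and $DG(0)$ is diagonal. Its diagonal entries $-\int\psi_j\,\partial_j(\varphi_\gamma^2)\,dx$ are positive by monotonicity. So there is $\delta>0$ such that $|G(\zeta)|\ge c|\zeta|$ for $|\zeta|\le\delta$ and $\gamma\in K$. Since $\psi$ commutes with rotations, the same holds for any orientation of $\varphi_\gamma$.

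Let $|t-t'|\le\delta$, so that $|z(t)-z(t')|\le\delta$. Put $Y(t)=\int\psi(x-z(t'))\,u(t,x)^2dx$. For almost all such $t,t'$, (16) gives

$$|Y(t')|\le C\sqrt\varepsilon,\qquad|\dot Y|\le C\sqrt\varepsilon,\qquad|Y(t)|\ge c|z(t)-z(t')|-C\sqrt\varepsilon.$$

Hence $|z(t)-z(t')|\le C\sqrt\varepsilon$, and adding such steps gives (17). For $\varepsilon=0$ the position is constant, which contradicts $|v|\ge v_0$.

Let $v$ be continuous and $n=v/|v|$. We claim that, for small $\varepsilon_0$, $|n(t)-n(0)|<1$ for $t\le\min(T,1)$. For $d=1$ this is clear. For $d>1$, suppose there are motions with $\varepsilon_k\to0$ and times $t_k\le1$ at which $|n_k(t_k)-n_k(0)|=1$. We may take $z_k(0)=0$.

By (8), along a subsequence $u_k(0)$ and $u_k(t_k)$ converge to two solitons whose axes make an angle of $60^\circ$. These solitons coincide, because $\|u_k(t_k)-u_k(0)\|\le\sqrt{2\varepsilon_k}$. By (6) their wells coincide too. This is impossible, since the supports are flattened ellipsoids with different short axes.

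It follows that $v\cdot n(0)\ge v_0/2$ on $[0,\min(T,1)]$. Then (17) gives $\min(T,1)\le C\sqrt\varepsilon<1$, and B is proved.

So the oscillating state of least energy proposed in [3] does not exist. Nor does the energy (1) admit a persistent rotation of the particle, as proposed in [4], at or near the minimum. A lasting motion near $E_*$ must have a discontinuous velocity. We now show that the equations themselves produce the discontinuities. Below, $\partial_tM$ denotes the rate of change of $M$ due to the field alone, at fixed $z$ and $\gamma$.

**C.** *Let $\rho$ be smooth and $\varepsilon_0$ small enough. Take any state (axially symmetric if $d>1$) with energy $E_*+\varepsilon$, $\varepsilon\le\varepsilon_0$, and with $r_0=(M^2+F^2)^{1/2}\ne0$. It generates a solution for all $t\ge0$ whose velocity reverses exactly at the zeros $t_1<t_2<\dots$ of $M$. Each reversal is forced by (4), and*

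$$c\,r_0\,e^{-Ct_k}\le t_{k+1}-t_k\le C\sqrt\varepsilon.\tag{18}$$

*The solution is unique under the rule that after each zero $M$ takes the sign of $\partial_tM$ there, with the plus sign if $\partial_tM=0$. It satisfies (16) and (17) for all time.*

Put

$$y=(z,\gamma),\qquad N(t,y)=m\gamma+\int qW(u(t))\,dx,\qquad p=(M,F)=(N_\gamma,-N_z),\qquad S=D_y^2N.$$

We first show that at energy $E_*+\varepsilon$

$$S\ge c,\qquad|p|\le C\sqrt\varepsilon,\qquad|\partial_tp|\le C\sqrt\varepsilon.\tag{19}$$

At a minimizer, the second variation of $H$ in $(u,y)$ is nonnegative. If $\xi^TS\xi=0$ there, the mixed derivative $\int(\xi\cdot\nabla_yq)W'(\varphi_\gamma)\chi\,dx$ must vanish for every test function $\chi$. Since $\sin\varphi_\gamma>0$, this means

$$-\xi_1\,\partial_1q_\gamma+\xi_2\,\partial_\gamma q_\gamma=0.$$

The function $\partial_1q_\gamma$ is odd in $x_1$, the function $\partial_\gamma q_\gamma$ is even, and neither is zero. So $\xi=0$, and $S>0$ at every minimizer. By (8), $S\ge c$ for small $\varepsilon_0$.

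For the second bound, keep the field fixed and replace $y$ by $y-\theta\nabla_yN$ with a small fixed $\theta>0$. This lowers $H$ by at least $\theta|p|^2/2$, and the decrease cannot exceed $\varepsilon$.

For the third, let $\chi$ be any $y$-derivative of $q$ at fixed $y$. Then $\partial_t\int\chi W(u)=\int\chi W'(u)u_t=O(\sqrt\varepsilon)$. By (3), also

$$\partial_t^2\!\int\chi W(u)=\int\chi\Big[W''(u)\big(u_t^2-|\nabla u|^2\big)-W'(u)\big(V'(u)+qW'(u)\big)\Big]-\int W'(u)\,\nabla\chi\cdot\nabla u,$$

which is bounded in terms of the energy. This proves (19). It also shows that $S$ and $\partial_tp$ are uniformly Lipschitz in $(t,y)$.

We remove the singularity of (4) at $M=0$ by a change of time, as is usual for constrained differential equations [13]:

$$\frac{dy}{ds}=\eta\,p,\qquad\frac{dt}{ds}=\frac{|M|}{w(\gamma)},\qquad\eta=\pm1.\tag{20}$$

Where $M\ne0$, this is equivalent to (4) with $\operatorname{sgn}\dot z=\eta\operatorname{sgn}M$.

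The system (3), (20) is solved by contraction. Take a trial field in a fixed ball of $C(H^1)\cap C^1(L^2)$. The right sides of (20) are bounded and Lipschitz in $y$, $t$ and $u\in L^2$. Solve (20) for $0\le s\le s_0$, which covers a time at most $Cs_0$. Let $s(t)$ be the generalized inverse of the nondecreasing function $t(s)$, continued by the value $s_0$.

For two trial fields, Gronwall's inequality gives

$$|y-\tilde y|+|t-\tilde t|\le Cs_0\sup_t\|u-\tilde u\|.$$

Also $\int|s-\tilde s|\,dt=\int|t-\tilde t|\,ds$, because both integrals equal the area between the two graphs. So the two wells, as functions of $t$, differ in $L^1_tL^2_x$ by at most $Cs_0\sup_t\|u-\tilde u\|$. For $d\le3$ the map $u\mapsto u^3$ is locally Lipschitz from $H^1$ to $L^2$. The Duhamel map for (3) is therefore a contraction for small $s_0$.

The resulting flow preserves axial symmetry. It conserves $H$, since $\nabla_yN\cdot p=0$ and the field energy changes at the rate $-\partial_tN$. Hence $s_0$ is uniform, and for either $\eta$ the flow exists for all $s$. It remains to choose $\eta$ at each zero of $M$ so that the physical time tends to infinity.

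On an arc where $\operatorname{sgn}M=\tau$, the chain rule gives

$$\frac{dp}{ds}=\mathcal Ap,\qquad\mathcal A=\eta\begin{pmatrix}0&1\\-1&0\end{pmatrix}S+\frac\tau w\begin{pmatrix}\partial_tM&0\\\partial_tF&0\end{pmatrix}.\tag{21}$$

The first term has zero trace and determinant at least $c$. The second is $O(\sqrt\varepsilon)$. So the eigenvalues of $\mathcal A$ are $\lambda\pm i\Omega$, with

$$c\le\Omega\le C,\qquad\lambda=\frac{\tau\,\partial_tM}{2w}.\tag{22}$$

Moreover, $|dp/ds|\le C|p|$ and

$$M\frac{dF}{ds}-F\frac{dM}{ds}=-\eta\,p^TSp+O(\sqrt\varepsilon)|p|^2.$$

Thus $p$ turns at a rate bounded away from zero. The first zero of $M$ comes after a bounded interval of $s$, and $|p|\ge cr_0$ there. If $M=0$ initially, we put $t_1=0$.

At the $k$-th zero write $p=(0,F_k)$, and suppose that $r_k=|F_k|>0$. For any solution of (4),

$$\frac{d}{dt}\frac{M^2}{2}=M\big(\partial_tM+N_{\gamma z}\dot z\big)+N_{\gamma\gamma}F\dot z.$$

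Since $N_{\gamma\gamma}>0$, the particle can reach the zero only with $F\dot z<0$ and leave it only with $F\dot z>0$. The reversal is thus forced. The same identity shows that $M^2$ is comparable to $|t-t_k|$. So $s=\int w\,dt/|M|$ is finite, and every continuation is given by (20) with one of the two values of $\eta$.

At the zero, $dM/ds=\eta N_{\gamma\gamma}F_k$, so the next arc has $\tau=\eta\operatorname{sgn}F_k$. The rule in C therefore fixes $\eta$, which proves uniqueness. By (22), the rule makes $\lambda\ge0$ at the start of the arc.

Measure $s$ from this zero, and let $\mathcal A_0$, $\lambda$, $\Omega$, $N_{\gamma\gamma}$ denote the values there. As long as the arc lasts and $s\le2\pi/\Omega$, we have $|p|\le Cr_k$. By (20), $y$ and $t$ change by $O(r_k)$, so $\mathcal A=\mathcal A_0+O(r_k)$. Variation of constants gives

$$p(s)=e^{s\mathcal A_0}p(0)+O(r_k^2s),\qquad\tau M(s)=r_k\Big(\frac{N_{\gamma\gamma}}{\Omega}e^{\lambda s}\sin\Omega s+O(r_ks)\Big).$$

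Since $r_k\le C\sqrt{\varepsilon_0}$ is small, the next zero occurs at $s=\pi/\Omega+O(r_k)$. We have $e^{\pi\mathcal A_0/\Omega}=-e^{\pi\lambda/\Omega}I$ and $\lambda\ge0$. Together with the integral of $dt/ds$, this gives

$$r_{k+1}\ge r_k-Cr_k^2>0,\qquad c\,r_k\le t_{k+1}-t_k\le Cr_k.\tag{23}$$

Consequently $\ln r_{k+1}-\ln r_k\ge-C(t_{k+1}-t_k)$. Summation gives $r_k\ge cr_0e^{-Ct_k}$, and (18) follows from (19) and (23). The lower bound in (18) excludes a finite limit of $t_k$. This proves C.

For smooth wells, C also shows that the lifetime bound in B has the right order. Displace the particle of a minimizing state by a small distance $\delta$ along its axis. Then $r_0\asymp\delta$ and $\varepsilon\asymp\delta^2$, so the velocity is continuous on an interval of length $t_2-t_1\asymp\sqrt\varepsilon$.

The proof of C needs derivatives of $\rho$. If the reversal times may be chosen freely, smoothness is not needed and the energy need not be close to $E_*$.

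**D.** *Let $\rho$ be any admissible profile, for instance the rectangular one. For almost every $E\in(E_*,E_0)$ and every $\delta>0$, there is a solution on $t\ge0$ with energy $E$, with $|z(t)|\le\delta$, and with speed bounded away from zero.*

We use rapid switching, a standard device in control theory [14]. By Sard's theorem for $C^1$ functions of one variable, almost every such $E$ equals $h(\gamma_1)$ for some $\gamma_1>1$ with $\mu=h'(\gamma_1)\ne0$. Start from $u=\varphi_{\gamma_1}$, $u_t=0$ and $y_0=(0,\gamma_1)$. Then $p=(\mu,0)$ initially. We may assume that $\delta$ is small, and in particular that $\delta<\gamma_1-1$.

Let $\Theta(p)$ be a bounded continuous function equal to $F/M$ in the disc $|p-(\mu,0)|\le|\mu|/2$. Let $\mathcal Y$ be the set of paths $y(t)$, $t\ge0$, with $y(0)=y_0$, $|y-y_0|\le\delta$ and Lipschitz constant at most $1+\sup|\Theta|$. This set is convex, and it is compact under locally uniform convergence.

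For $y\in\mathcal Y$, equation (3) has a unique global solution, since the field energy grows at a rate at most $\|q\|\,\|u_t\|$. This solution depends continuously on $y$. Hence so does the function of time

$$X[y]=w(\gamma)\,\big(1,\Theta(p)\big).$$

The family $X[\mathcal Y]$ is compact, and therefore equicontinuous on each interval $[k,k+1]$, $k=0,1,\dots$

Divide $[k,k+1]$ into $2n_k$ equal parts, and let $\sigma(t)=\pm1$ alternate on them. Contributions of neighboring parts nearly cancel, so for large $n_k$

$$\Big|\int_k^t\sigma X[y]\,dt'\Big|\le2^{-k-1}\delta\qquad(k\le t\le k+1,\ y\in\mathcal Y).$$

The continuous map $y\mapsto y_0+\int_0^t\sigma X[y]\,dt'$ thus takes $\mathcal Y$ into itself. By the Schauder–Tychonoff theorem it has a fixed point.

While $p$ stays in the disc, the fixed point satisfies (4), so $H=h(\gamma_1)$. The field, translated by $z$, then satisfies

$$J_\gamma(u)-f(\gamma)\le h(\gamma_1)-h(\gamma),\qquad|\gamma-\gamma_1|\le\delta.$$

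By (8) and the continuity of (5), this gives $|p-(\mu,0)|\le|\mu|/4$ if $\delta$ is small enough. So $p$ never leaves the disc, and D is proved.

In the solutions of C and D, with $\varepsilon_0$ and $\delta$ small, the field is not stationary on any time interval. Otherwise it would solve (6) with the well $q(t)$ at each time of that interval. By (8) it is close to $\pm\Phi$ in $H^1$, so by (6) it would be close in $H^2$, and hence uniformly. Then $\sin u\ne0$ on each of these wells, and (6) would make $q(t)$ independent of $t$. This contradicts $\dot z\ne0$.

These results determine how much of the localized vacuum picture of [3] the model supports. Below the critical mass there are states with less energy than any particle at rest, in which the particle oscillates forever inside its soliton and the field never becomes stationary. As their energy approaches $E_*$, the speed stays above $v_0$, while by (17) the mean velocity tends to zero. The value $E_*$ is the infimum of the energies of these oscillations, and no motion attains it. The localized vacuum should therefore be identified with this family of oscillations just above the minimum. We have not shown that they are periodic or free of radiation, and C remains open for the rectangular well. All the results are classical and give no estimate of the cosmological constant.

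**References**

[1] V. Imaikin, A. Komech, B. Vainberg, Commun. Math. Phys. 268, 321 (2006).

[2] R. K. Salimov, JETP Lett. 109, 490 (2019).

[3] R. K. Salimov, On a nonlinear model of the localized vacuum hypothesis, for solving the cosmological constant problem, arXiv:1907.02781.

[4] R. K. Salimov, E. G. Ekomasov, On the soliton model of a point particle spin, arXiv:1906.07453.

[5] R. K. Salimov, E. G. Ekomasov, A. M. Gumerov, Chelyab. Fiz.-Mat. Zh. 4, 419 (2019).

[6] A. Shapere, F. Wilczek, Classical time crystals, arXiv:1202.2537.

[7] A. D. Shapere, F. Wilczek, Regularizations of time crystal dynamics, arXiv:1708.03348.

[8] S. Theodorakis, A. Hadjizorzi, Piecewise parabolic kinetic energies and classical time crystals, arXiv:2609.39201.

[9] Time crystal based on negative moment of inertia, arXiv:2612.13670.

[10] R. Benguria, H. Brezis, E. H. Lieb, Commun. Math. Phys. 79, 167 (1981).

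[11] H. Brezis, L. Oswald, Nonlinear Anal. 10, 55 (1986).

[12] B. Kawohl, *Rearrangements and Convexity of Level Sets in PDE*, Lecture Notes in Math. 1150, Springer (1985).

[13] F. Takens, Constrained equations; a study of implicit differential equations and their discontinuous solutions, in Lecture Notes in Math. 525, Springer (1976).

[14] L. C. Young, *Lectures on the Calculus of Variations and Optimal Control Theory*, Saunders (1969).
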